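\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\ordo}{\mathrm{o}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\osum}{\mathop{{\sum}'}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{Sharp coefficient bounds for hyperbolic Fourier series}
\author{Claude}
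\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedenmalm and Montes-Rodr\'{\i}guez (2024) showed that every distribution $f$ on the compactified real line has a unique expansion
\[
f(t)=a_0+\sum_{n\ne0}\big(a_n\,\e^{\imag\pi nt}+b_n\,\e^{-\imag\pi n/t}\big)
\]
with polynomially bounded coefficients, and they estimated the coefficients up to logarithmic factors. We determine the exact order of the largest possible $n$-th coefficient, for every $n\neq0$ and every doubling majorant of the harmonic extension of $f$. For growth of order $k>0$, the bound $|n|^k\log^2|n|$ becomes $|n|^k$. For bounded functions, where $\Ordo(\log^3|n|)$ was known, the answer is arithmetic: the norm of the $n$-th coefficient functional is asymptotic to
\[
\frac{8}{\pi^2}\,\log|n|\sum_{d\mid n,\ d\text{ odd}}\frac1d .
\]
We also obtain optimal bounds for point masses and for holomorphic functions of exponential growth. As an application, we find the optimal summability condition for interpolation on the lattice-cross by solutions of the Klein-Gordon equation.
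\end{abstract}

\maketitle

\section{Overview}
This paper sharpens the expansion theorem for hyperbolic Fourier series of Hedenmalm and Montes-Rodr\'{\i}guez \cite{HM}. In Section \ref{sec:results} we recall that theorem, state our results, and compare them with earlier work. The main ones are Theorems \ref{thm:main} and \ref{thm:L1}. The consequences for the Klein-Gordon equation are stated in Section \ref{sec:KG}. The proofs begin in Section \ref{sec:prep}, with four lemmas.

The bounds in \cite{HM} come from adding absolute values along orbits of the even Gauss map. We use the cancellation between different branches of that map. In Section \ref{sec:series} we write the biorthogonal functions as series over the branches, and split off an explicit main term, built from Ramanujan sums and concentrated at the cusps $\pm1$. The principal step is carried out in Section \ref{sec:remainder}: the $m$-th derivative of the remainder has $L^1$ norm $\Ordo(n^m)$, with no logarithmic loss. For this we treat branches with small denominators by almost orthogonality, and the others by the Weil bound. Section \ref{sec:point} derives the results on point masses, bounded functions and interpolation, and Section \ref{sec:growth} those on functions of prescribed growth.

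\section{Some notation}
The upper half-plane is $\Hyp$, and $\langle\varphi,f\rangle$ is the bilinear pairing which extends $\int_\R\varphi f\,\diff t$. We put
\[
\ee(z):=\e^{2\pi\imag z},\qquad e_n(t):=\e^{\imag\pi nt},\qquad \J\varphi(t):=t^{-2}\varphi(-1/t),
\]
and, for $\tau\in\Hyp$ and $x\in\R$,
\[
\M(\tau):=\frac{\max\{1,|\tau|^2\}}{\im\tau},\qquad \rho(x):=\frac{\big|1-|x|\big|}{1+|x|}.
\]
A prime on a sum restricts the index to \emph{odd positive integers}. For $n\in\Z_{\ne0}$ and $t\geq0$, let
\[
s(n):=\osum_{d\mid n}\frac1d,\qquad s(n,t):=\osum_{d\mid n,\ d^2<|n|t}\frac1d .
\]
Thus $1\le s(n)\le1+\log|n|$. The relation $X\asymp Y$ means that $X=\Ordo(Y)$ and $Y=\Ordo(X)$. Implied constants may depend on fixed parameters, such as $\epsilon$ or the order of a derivative. They depend on $n$ only where we write $\Ordo_n$.

\section{The coefficients of hyperbolic Fourier series}
\label{sec:results}

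\subsection{The expansion theorem and the known bounds}
A \emph{test function} is a function $\varphi$ such that $\varphi$ and $\J\varphi$ both belong to $C^\infty(\R)$. The dual space consists of the distributions on $\R\cup\{\infty\}$. By Poisson extension, these are identified with the harmonic functions on $\Hyp$ that are $\Ordo(\M^k)$ for some $k$; see \cite[Proposition 3.4.1]{HM}. Part (a) of the following theorem is from \cite{HM11}, and parts (b) and (c) are from \cite[Subsection 3.3]{HM}.

\begin{thm}[Hedenmalm, Montes-Rodr\'{\i}guez]
\label{thm:HM}
{\rm(a)} If $\varphi\in L^1(\R)$ and $\langle\varphi,e_m\rangle=\langle\J\varphi,e_m\rangle=0$ for all $m\in\Z$, then $\varphi=0$.

{\rm(b)} Every distribution $f$ on $\R\cup\{\infty\}$ has exactly one expansion
\[
f(t)=a_0(f)+\sum_{n\in\Z_{\ne0}}\big(a_n(f)\,\e^{\imag\pi nt}+b_n(f)\,\e^{-\imag\pi n/t}\big)
\]
with polynomially bounded coefficients, convergent as a series of distributions.

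{\rm(c)} There are test functions $A_n$ and $B_n=\J A_n$, $n\in\Z$, with $B_0=A_0$ and $A_{-n}(x)=A_n(-x)=\overline{A_n(x)}$, such that for all $m\in\Z$,
\[
\langle A_n,e_m\rangle=\delta_{m,n}\quad(n\in\Z),\qquad \langle B_n,e_m\rangle=0\quad(n\in\Z_{\ne0}).
\]
\end{thm}

Testing (b) against (c) gives $a_n(f)=\langle A_n,f\rangle$ and $b_n(f)=\langle B_n,f\rangle$. In particular, $A_n(x)$ and $B_n(x)$ are the coefficients of the point mass at $x$. The quantitative form of the theorem is as follows \cite[Corollaries 8.5.2, 8.6.2, 3.3.3]. For $|n|\ge2$,
\begin{align}
a_n(f),\,b_n(f)&=\Ordo(|n|^k\log^2|n|)&&\text{if }f=\Ordo(\M^k),\ k>0,\label{eq:old1}\\
a_n(f),\,b_n(f)&=\Ordo(\log^3|n|)&&\text{if }f\text{ is bounded},\label{eq:old2}\\
(1+x^2)A_n(x)&=\Ordo(|n|\log^2|n|)&&\text{uniformly in }x\in\R.\label{eq:old3}
\end{align}
These are the best bounds that we know of. The earlier preprint \cite{BHMRV} has $\Ordo(n^2)$ in \eqref{eq:old3}.

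\subsection{Distributions with a given majorant}

\begin{defn}
A \emph{doubling majorant} is a nondecreasing function $V$ on $[1,+\infty[$ with $V(1)=1$ and $V(2t)\le C_V V(t)$ for some constant $C_V$. We let $\mathscr B_V$ be the set of harmonic functions $f:\Hyp\to\C$ with $|f(\tau)|\le V(\M(\tau))$ throughout $\Hyp$.
\end{defn}

Every distribution on $\R\cup\{\infty\}$ is a multiple of an element of some $\mathscr B_V$.

\begin{thm}
\label{thm:main}
Let $V$ be a doubling majorant. Then for all $n\in\Z_{\ne0}$,
\[
\sup_{f\in\mathscr B_V}|a_n(f)|=\sup_{f\in\mathscr B_V}|b_n(f)|
\asymp\osum_{d\mid n}\frac1d\int_1^{2+|n|/d^2}V(t)\,\frac{\diff t}{t},
\]
with constants that depend only on $C_V$.
\end{thm}

The choice $V(t)=t^k$ removes the logarithms from \eqref{eq:old1}.

\begin{cor}
\label{cor:power}
If $f$ is harmonic on $\Hyp$ and $f=\Ordo(\M^k)$ with $k>0$, then $a_n(f),b_n(f)=\Ordo(|n|^k)$. Here $\Ordo$ cannot be replaced by $\ordo$.
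\end{cor}

We prove both statements in Subsections \ref{ss:upper} and \ref{ss:lower}.

\begin{rem}
The factor $\log^2|n|$ in \eqref{eq:old1} is the average number of steps needed to move a point of height $1/|n|$ into the fundamental domain of the theta group. That average was computed by Bondarenko, Radchenko, and Seip \cite{BRS}. The same factor occurs in the best uniform bound for the interpolation basis of Radchenko and Viazovska \cite{RV}; see \cite{BBRSS}. That basis belongs to a different modular weight, and we do not treat it here.
\end{rem}

\subsection{Bounded functions and point masses}
For $V=1$, the supremum in Theorem \ref{thm:main} equals $\|A_n\|_{L^1(\R)}$. In this case we have an asymptotic formula, for the norm and also for the function $A_n$ itself.

\begin{thm}
\label{thm:L1}
For $n\in\Z_{\ne0}$, we have
\begin{equation}
A_n(x)=(-1)^n\,\frac{4}{\pi^2}\,\frac{s(n,\rho(x))}{x^2-1}+Y_n(x),
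\qquad \|Y_n\|_{L^1(\R)}=\Ordo(s(n)).
\label{eq:L1}
\end{equation}
Consequently, as $|n|\to+\infty$,
\begin{equation}
\begin{split}
\|A_n\|_{L^1(\R)}=\|B_n\|_{L^1(\R)}
&=\frac8{\pi^2}\osum_{d\mid n}\frac1d\log^+\frac{|n|}{d^2}+\Ordo(s(n))\\
&=\frac8{\pi^2}\,s(n)\big(\log|n|+\Ordo(\log\log|n|)\big).
\end{split}
\label{eq:norm}
\end{equation}
In particular, with Euler's constant $\gamma_0$,
\begin{equation}
\liminf_{n\to+\infty}\frac{\|A_n\|_{L^1(\R)}}{\log n}=\frac8{\pi^2},\qquad
\limsup_{n\to+\infty}\frac{\|A_n\|_{L^1(\R)}}{\log n\,\log\log n}=\frac{4\,\e^{\gamma_0}}{\pi^2}.
\label{eq:extreme}
\end{equation}
\end{thm}

Subsection \ref{ss:L1} contains the proof. We see that $\log^3|n|$ in \eqref{eq:old2} may be replaced by $\log|n|\log\log|n|$. A single function shows that this is optimal: by \eqref{eq:L1}, the function $f(t)=\operatorname{sgn}(t^2-1)$ has $(-1)^na_n(f)=\|A_n\|_{L^1(\R)}+\Ordo(s(n))$.

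Next comes the sharp form of \eqref{eq:old3}.

\begin{thm}
\label{thm:point}
Uniformly in $n\in\Z_{\ne0}$ and $x\in\R\setminus\{-1,1\}$,
\[
(1+x^2)\big(|A_n(x)|+|B_n(x)|\big)=\Ordo\bigg(\frac{\log(1+|n|\rho(x))}{\rho(x)}\bigg)=\Ordo(|n|).
\]
The order $|n|$ is attained at the cusps: for $n>0$ and each $\epsilon>0$,
\[
A_n(1)=(-1)^n\,\frac{12\,\imag\,n}{\pi^3}\osum_{d\mid n}\frac1{d^3}+\Ordo(n^\epsilon).
\]
\end{thm}

This is proved in Subsection \ref{ss:point}. Note that the coefficients of a fixed point mass at $x\ne\pm1$ are only $\Ordo(\log|n|)$.

\begin{rem}
\label{rem:RS}
The work closest to ours in method is that of Radchenko and Sun \cite{RS}, who extend Stoller's Poincar\'e series construction \cite{Sto} of Fourier interpolation formulas to dimensions $3$ and $4$. Their radial basis function in dimension $4$ is $r\mapsto nr^{-2}a_n(f_r)$, where $f_r(t)=\e^{\imag\pi r^2t}$. Their Theorem 1.2 expresses it as a series of real-variable Kloosterman sums plus a divisor term. In our notation, it implies that
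\[
a_n(f_r)=-(-1)^n\,\frac8\pi\,s(n)\sin(\pi r^2)+\Ordo\big(r^{\frac32+\epsilon}n^{-\frac14+\epsilon}\big),\qquad r\ge1,\ n\geq1.
\]
So the factor $s(n)$ already appears in \cite{RS}, and Proposition \ref{prop:series} below is the counterpart of their series on the other side of the Fourier transform. The theorems above require uniform control of all frequencies $r^2$ up to the size of $n$, where this error term is large. That control is provided by Proposition \ref{prop:remainder}.
\end{rem}

\subsection{Exponentially growing functions}
For holomorphic $f=\Ordo(\exp(\beta\pi\M))$, Theorem 3.8.2 of \cite{HM} gives an expansion whose coefficients are bounded by $\exp(2\pi\sqrt{\beta n})$ times an extra factor. The factor is $\log^2n$ for $\beta\notin\Z$ and $n^{1/2}$ for $\beta\in\Z$. Neither is needed.

\begin{thm}
\label{thm:exp}
Let $\beta>0$, and let $f$ be holomorphic on $\Hyp$ with $f=\Ordo(\exp(\beta\pi\M))$. Then
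\[
f(\tau)=a_0+\sum_{n=1}^{+\infty}\big(a_n\e^{\imag\pi n\tau}+b_n\e^{-\imag\pi n/\tau}\big),\qquad\tau\in\Hyp,
\]
with $a_n,b_n=\Ordo(\exp(2\pi\sqrt{\beta n}))$. For every $\beta>0$, the assertion becomes false if this last $\Ordo$ is replaced by $\ordo$.
\end{thm}

The proof, in Subsection \ref{ss:exp}, is a short bootstrap of the argument in \cite{HM}.

\section{Applications to the Klein-Gordon equation}
\label{sec:KG}

\subsection{Interpolation on the lattice-cross}
Each $\varphi\in L^1(\R)$ gives a bounded solution of $u_{xy}+u=0$, namely
\[
U[\varphi](x,y):=\int_\R\e^{\imag xt+\imag y/t}\varphi(t)\,\diff t.
\]
Given complex data $\alpha_m,\beta_n$, we look for $\varphi\in L^1(\R)$ with
\begin{equation}
U[\varphi](\pi m,0)=\alpha_m\quad(m\in\Z),\qquad U[\varphi](0,\pi n)=\beta_n\quad(n\in\Z_{\ne0}).
\label{eq:interp}
\end{equation}
By Theorem \ref{thm:HM}(a), there is at most one solution. By \cite[Theorem 4.2.8]{HM}, there is one if the data are absolutely summable against the weight $\log^3(1+|n|)$. We can say exactly which weights have this property.

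\begin{thm}
\label{thm:weights}
Let $\kappa_n>0$ for $n\in\Z_{\ne0}$. The problem \eqref{eq:interp} is solvable for all data with $\sum_{n\ne0}\kappa_n(|\alpha_n|+|\beta_n|)<+\infty$ if and only if $s(n)\log(2+|n|)=\Ordo(\kappa_n)$.
\end{thm}

If the logarithm is dropped, solvability is decided by a compatibility condition between the two axes.

\begin{thm}
\label{thm:trace}
Suppose that $\sum_{n\ne0}s(n)(|\alpha_n|+|\beta_n|)<+\infty$, and put
\[
\Lambda(t):=\sum_{n\in\Z_{\ne0}}(-1)^n(\alpha_n-\beta_n)\,s(n,t).
\]
Then \eqref{eq:interp} is solvable if and only if $\int_0^1|\Lambda(t)|\,t^{-1}\diff t<+\infty$.
\end{thm}

Both theorems are deduced from Theorem \ref{thm:L1} in Subsection \ref{ss:KG}.

\section{Preparatory work}
\label{sec:prep}
In Sections \ref{sec:prep}--\ref{sec:remainder}, $n$ is a positive integer.

\subsection{Ramanujan sums and Kloosterman sums}
Let $\bar r$ denote the inverse of $r$ modulo $q$, and put
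\[
S(h,n;q):=\sum_{r\bmod q,\ (r,q)=1}\ee\Big(\frac{hr+n\bar r}{q}\Big),\qquad c_q(n):=S(0,n;q).
\]
The Weil bound \cite[Corollary 11.12]{IK} gives $S(h,n;q)=\Ordo(q^{\frac12+\epsilon}(n,q)^{\frac12})$, uniformly in $h$. Moreover, $|c_q(n)|\le q$ and $c_q(n)=\sum_{d\mid(q,n)}d\,\mu(q/d)$, where $\mu$ is the M\"obius function. Hence, for a bounded function $Z$ on $]0,n]$,
\begin{align}
\osum_q\frac{c_q(n)}{q^2}\,Z\Big(\frac n{q^2}\Big)&=\osum_{d\mid n}\frac1d\osum_k\frac{\mu(k)}{k^2}\,Z\Big(\frac n{d^2k^2}\Big),\label{eq:ram}\\
\osum_q\frac{|c_q(n)|}{q^2}\,\Big|Z\Big(\frac n{q^2}\Big)\Big|&\le\osum_{d\mid n}\frac1d\osum_k\frac{1}{k^2}\,\Big|Z\Big(\frac n{d^2k^2}\Big)\Big|.\label{eq:ramabs}
\end{align}
Here $\osum_k k^{-2}=\pi^2/8$, $\osum_k\mu(k)k^{-2}=8/\pi^2$, and $\osum_k\mu(k)k^{-4}=96/\pi^4$.

For odd $q>0$, let $\mathcal R_q^\pm$ be the set of integers $r>0$ with $(r,q)=1$ and $r\equiv\pm q\pmod4$. For $t\ge0$, put
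\[
D_q^\pm(t):=\sum_{r\in\mathcal R_q^\pm,\ r\le qt}\ee\Big(-\frac{n\bar r}q\Big)-\frac{c_q(n)}4\,t,
\qquad \Delta_q:=q^{-2}\max_\pm\,\sup_{t\ge0}|D_q^\pm(t)|.
\]

\begin{lem}
\label{lem:weil}
The functions $D_q^\pm$ are $4$-periodic, and $\osum_q q^{2/5}\Delta_q=\Ordo(n^\epsilon)$ for each $\epsilon>0$.
\end{lem}

\begin{proof}
Since $q$ is odd, any $q$ consecutive terms of a progression with difference $4$ form a complete residue system modulo $q$. This gives the periodicity. For $0\le t\le4$, we complete the sum. The expression
\[
\frac1q\sum_{h\bmod q}S(-h,-n;q)\,\ee(hr/q)
\]
equals $\ee(-n\bar r/q)$ if $(r,q)=1$, and vanishes otherwise. We sum it over at most $q$ consecutive terms $r$ of the progression. The moduli of the resulting geometric sums add up, over $h$, to $\Ordo(q\log2q)$. The Weil bound therefore yields $\Delta_q=\Ordo(q^{-\frac32+\frac1{20}}(n,q)^{\frac12})$. Finally,
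\[
\sum_{q\geq1} q^{-\frac{21}{20}}(n,q)^{\frac12}\le\sum_{d\mid n}d^{\frac12}\sum_{k\geq1}(dk)^{-\frac{21}{20}}=\Ordo(n^\epsilon),
\]
because $n$ has $\Ordo(n^\epsilon)$ divisors.
\end{proof}

\subsection{The transfer operator}
We use the periodization method of \cite{HM11}. Let $I:=\,]-1,1[$ and $\omega(x):=(1-x^2)^{-1}$, and put
\[
\T\phi(x):=\sum_{j\in\Z_{\ne0}}\frac1{(2j-x)^2}\,\phi\Big(\frac1{2j-x}\Big),\qquad x\in I.
\]
This operator is positive and preserves integrals over $I$. Also $\T\omega=\omega$, since $\sum_{j\in\Z}((2j-x)^2-1)^{-1}$ telescopes to $0$. So the series for $\T\phi$ converges absolutely a.e. whenever $|\phi|$ is bounded by a multiple of $\omega$ plus an integrable function.

We identify a function $\varphi$ on $\R$ with the \emph{pair} $(\phi_1,\phi_2):=(\varphi|_I,(\J\varphi)|_I)$. Then $L^1(\R)$ corresponds to $L^1(I)\times L^1(I)$. For $\varphi\in L^1(\R)$ and $m\in\Z$, periodization gives
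\begin{equation}
\langle\varphi,e_m\rangle=\int_I(\phi_1+\T\phi_2)\,e_m\,\diff x,\qquad
\langle\J\varphi,e_m\rangle=\int_I(\phi_2+\T\phi_1)\,e_m\,\diff x.
\label{eq:period}
\end{equation}

\begin{lem}
\label{lem:uniq}
Suppose that $(|\phi_1|+|\phi_2|-\epsilon\omega)_+\in L^1(I)$ for each $\epsilon>0$, and that $\phi_1+\T\phi_2=\phi_2+\T\phi_1=0$ a.e. Then $\phi_1=\phi_2=0$ a.e.
\end{lem}

\begin{proof}
Put $\phi:=|\phi_1|+|\phi_2|$ and $g:=(\phi-\epsilon\omega)_+$. Then $\phi-\epsilon\omega\le\T(\phi-\epsilon\omega)\le\T g$, so $g\le\T g$. The two sides have the same finite integral, and hence $g=\T g$. By \eqref{eq:period} and Theorem \ref{thm:HM}(a), applied to the pair $(g,-g)$, we get $g=0$. Now let $\epsilon\to0^+$.
\end{proof}

\subsection{Almost orthogonality of the branches}
The idea of the next lemma is to expand a mean square and use that distinct branches oscillate at different rates. It is familiar from the work of Dolgopyat \cite{Dol} and, for continued fraction maps, of Baladi and Vall\'ee \cite{BV}.

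\begin{lem}
\label{lem:orth}
Let $Q\ge1$, $W>0$, and $R\ge\max\{1,QW\}$. For integers $Q\le q<2Q$ and $1\le r\le R$, let $\theta_{q,r}\in\C$ have modulus at most $1$, and let $a_{q,r}:[W,2W]\to[0,1]$ be nonincreasing. Then
\[
\int_W^{2W}\bigg|\sum_{q,r}\theta_{q,r}\,a_{q,r}(w)\,\ee\Big(\frac n{q(qw+r)}\Big)\bigg|\,\diff w
=\Ordo\bigg(WQR\Big(R^{-\frac12}+\Big(\frac{R^2}{nW}\Big)^{\frac14}\Big)\bigg).
\]
\end{lem}

\begin{proof}
We expand the integral of the squared modulus. The $\Ordo(Q^2R)$ terms with $r_1=r_2$ contribute at most $W$ each. Consider a term with $h:=|r_1-r_2|\ge1$, and put $L_i(w):=q_iw+r_i$, so that $L_i\le5R$ on $[W,2W]$. Its phase $\psi=n/(q_1L_1)-n/(q_2L_2)$ satisfies
\[
|\psi'|=n\,\frac{|L_1-L_2|(L_1+L_2)}{L_1^2L_2^2}\ge\frac{n\,|L_1-L_2|}{(5R)^3}.
\]
The equation $\psi''=0$ is equivalent to the linear equation $q_1^{1/3}L_2=q_2^{1/3}L_1$. So $[W,2W]$ splits into at most two intervals on which $\psi'$ is monotone.

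We claim that the term is $\Ordo(\eta W)$, where $\eta:=(R^3/(nhW))^{1/2}$. We may assume that $\eta\le\frac12$. The affine function $L_1-L_2$ has modulus $h$ at $w=0$. If its modulus is at most $\eta h$ somewhere on $[W,2W]$, then its slope has modulus at least $h/(4W)$. Hence the part of $[W,2W]$ where $|L_1-L_2|\le\eta h$ is an interval of length at most $8\eta W$. On the rest, van der Corput's first derivative test \cite[Chapter VIII, \S1.2]{Ste} and the second mean value theorem give the bound $\Ordo(R^3/(n\eta h))=\Ordo(\eta W)$. This proves the claim.

Each value $h\le R$ occurs for $\Ordo(Q^2R)$ terms. The integral of the squared modulus is therefore $\Ordo\big(WQ^2R^2(R^{-1}+(R^2/(nW))^{1/2})\big)$, and the Cauchy-Schwarz inequality completes the proof.
\end{proof}

\subsection{Testing a harmonic function against a smooth function}

\begin{lem}
\label{lem:pair}
Let $V$ be a doubling majorant, and fix an even integer $m$ with $2^m>C_V$. Let $X\ge1$, and suppose that $\varphi\in C_c^\infty(]-2,2[)$ has $\|\varphi^{(j)}\|_{L^1}\le X^j$ for $0\le j\le m$. Then $\langle\varphi,f\rangle=\Ordo(V(X))$ uniformly in $f\in\mathscr B_V$.
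\end{lem}

\begin{proof}
The function $\Phi(y):=\int_\R\varphi(t)f(t+\imag y)\,\diff t$ tends to $\langle\varphi,f\rangle$ as $y\to0^+$. For $|t|\le2$ and $0<y\le1$, we have $f(t+\imag y)=\Ordo(V(1/y))$, and the interior gradient estimate gives $\partial_yf(t+\imag y)=\Ordo(V(1/y)/y)$. By harmonicity,
\[
\Phi^{(2j)}(y)=(-1)^j\int_\R\varphi^{(2j)}(t)f(t+\imag y)\,\diff t.
\]
Hence $\Phi^{(j)}(1/X)=\Ordo(X^jV(X))$ for $j<m$, and $\Phi^{(m)}(y)=\Ordo(X^mV(1/y))$. Taylor's formula at $y=1/X$ now gives the assertion, because
\[
X^m\int_0^{1/X}y^{m-1}V(1/y)\,\diff y\le\sum_{j\ge0}2^{-jm}C_V^{j+1}V(X)=\Ordo(V(X)).\qedhere
\]
\end{proof}

\section{A series for the biorthogonal system}
\label{sec:series}

\subsection{The terms of the series}
For $\nu,w>0$, put
\[
g_\nu(w):=w^{-2}\,\ee(\nu/w),\qquad G_\nu(w):=\int_w^{+\infty}g_\nu(v)\,\diff v=\frac{\ee(\nu/w)-1}{2\pi\imag\nu}.
\]
By induction, there are polynomials $p_l$ of degree $l$, independent of $\nu$, with
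\begin{equation}
g_\nu^{(l)}(w)=w^{-2-l}\,p_l(\nu/w)\,\ee(\nu/w).
\label{eq:gder}
\end{equation}
\emph{Whenever $q$ and $\nu$ occur together, it is understood that $\nu=n/q^2$.} For odd $q>0$, define
\begin{equation}
F_q^\pm(w):=\frac1{q^2}\sum_{r\in\mathcal R_q^\pm}\ee\Big(-\frac{n\bar r}q\Big)\,g_\nu\Big(w+\frac rq\Big)
=\sum_{r\in\mathcal R_q^\pm}\frac{\ee\big(-\frac{n\bar r}q+\frac n{q(qw+r)}\big)}{(qw+r)^2}.
\label{eq:Fq}
\end{equation}
Summation by parts shows that
\begin{equation}
F_q^\pm=\frac{c_q(n)}{4q^2}\,G_\nu+E_q^\pm,\qquad
E_q^\pm(w):=-\frac1{q^2}\int_0^{+\infty}D_q^\pm(t)\,g_\nu'(w+t)\,\diff t.
\label{eq:split}
\end{equation}
In view of \eqref{eq:gder}, we have for $l=0,1,2,\ldots$ that
\begin{equation}
(E_q^\pm)^{(l)}(w)=\Ordo\big(\Delta_q\,w^{-2-l}(1+\nu/w)^{l+1}\big).
\label{eq:Eq}
\end{equation}
By \eqref{eq:ramabs} and Lemma \ref{lem:weil}, the series
\[
F^\pm:=\osum_qF_q^\pm,\qquad E^\pm:=\osum_qE_q^\pm
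\]
converge locally uniformly on $\R_{>0}$, along with all their derivatives. By \eqref{eq:ram},
\begin{equation}
F^\pm(w)-\frac{2s(n)}{\pi^2w}=\osum_q\frac{c_q(n)}{4q^2}\Big(G_\nu(w)-\frac1w\Big)+E^\pm(w).
\label{eq:Fsplit}
\end{equation}
Since $|G_\nu(w)-1/w|\le\pi\nu w^{-2}$, this expression is $\Ordo_n(w^{-2})$ for $w\ge1$.

\subsection{Identification of the sum}

\begin{prop}
\label{prop:series}
For $x\in I$ and $w=(1+x)/(1-x)$, we have
\[
A_n(x)=(-1)^n\Big(F^+(w)-\frac{2s(n)}{\pi^2w}\Big)\frac{\diff w}{\diff x},\qquad
B_n(x)=-(-1)^n\Big(F^-(w)-\frac{2s(n)}{\pi^2w}\Big)\frac{\diff w}{\diff x}.
\]
\end{prop}

\begin{proof}
We sum a partial Poincar\'e series by means of Hecke's convergence factor; compare \cite{RS,Sto} and Remark \ref{rem:RS}.

\smallskip
\noindent{\sc Step I}: \emph{An absolutely convergent series.}
Let $\mathcal P$ be the set of coprime integer pairs $(c,d)$ with $d>|c|$ and $c+d$ odd. Let $\mathcal P^+$ and $\mathcal P^-$ be the parts where $c$ is even and odd, respectively. Given $(c,d)\in\mathcal P$, choose integers $a,b$ with $ad-bc=1$ and $a+b$ odd. This determines $\gamma(x):=(ax+b)/(cx+d)$ up to an additive even integer. For $0<\sigma\le1$, the series
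\[
P_\sigma^\pm(x):=\sum_{(c,d)\in\mathcal P^\pm}\frac{\e^{-\imag\pi n\gamma(x)}}{(cx+d)^{2+\sigma}},\qquad x\in I,
\]
converge absolutely. Changing the signs of $b$ and $c$ shows that $P_\sigma^\pm(-x)=\overline{P_\sigma^\pm(x)}$.

The map $x\mapsto\gamma(1/(2j-x))$ has a matrix with rows $(-b,a+2jb)$ and $(-d,c+2jd)$, both of odd sum. We claim that
\[
((c,d),j)\mapsto(c',d'):=\pm(-d,c+2jd),\qquad d'>0,
\]
is a bijection from $\mathcal P\times\Z_{\ne0}$ onto $\mathcal P\setminus\{(0,1)\}$. It maps into that set because $|c+2jd|>d$. Conversely, $(c',d')$ determines $d=|c'|$ and the sign. Then $c$ must be the representative of $\pm d'$ modulo $2d$ with $|c|<d$. This exists since $d+d'$ is odd, and $j\ne0$ since $d'>d$. The bijection changes the parity of $c$, and so
\begin{equation}
\begin{split}
\sum_{j\ne0}|2j-x|^{-2-\sigma}P_\sigma^-\Big(\frac1{2j-x}\Big)&=P_\sigma^+(x)-e_{-n}(x),\\
\sum_{j\ne0}|2j-x|^{-2-\sigma}P_\sigma^+\Big(\frac1{2j-x}\Big)&=P_\sigma^-(x).
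\end{split}
\label{eq:feq}
\end{equation}

\noindent{\sc Step II}: \emph{The limit $\sigma\to0^+$.}
The substitution $q=d+c$, $r=d-c$ maps $\mathcal P^\pm$ bijectively onto the pairs with $q>0$ odd and $r\in\mathcal R_q^\pm$. We have
\[
cx+d=\frac{1-x}2\,(qw+r),\qquad \gamma(x)=\frac{a+b}q-\frac2{q(qw+r)}.
\]
Write $a+b=q+2k$ with $k\in\Z$. The identity $(a+b)r-(b-a)q=2$ shows that $k\equiv\bar r\pmod q$, whence $\e^{-\imag\pi n(a+b)/q}=(-1)^n\ee(-n\bar r/q)$. As $\diff w/\diff x=2(1-x)^{-2}$, it follows that
\[
P_\sigma^\pm(x)=2(-1)^n\,\frac{\diff w}{\diff x}\Big(\frac2{1-x}\Big)^\sigma
\osum_q\frac1{q^{2+\sigma}}\sum_{r\in\mathcal R_q^\pm}\ee\Big(-\frac{n\bar r}q\Big)\frac{g_\nu(w+r/q)}{(w+r/q)^\sigma}.
\]
We sum by parts as in \eqref{eq:split}, with $v^{-\sigma}g_\nu(v)$ in place of $g_\nu(v)$. This shows that the $q$-th term is $\Ordo_n(q^{-2}|c_q(n)|+\Delta_q)$, uniformly in $\sigma$ and locally uniformly in $w$. That bound is summable in $q$. Hence $P_\sigma^\pm$ converges pointwise on $I$, and boundedly on compact subsets, to
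\[
P^\pm(x):=2(-1)^nF^\pm(w)\,\frac{\diff w}{\diff x}.
\]
For fixed $x\in I$, the points $1/(2j-x)$, $j\neq0$, lie in a compact subset of $I$. We may thus pass to the limit in \eqref{eq:feq}, and obtain $\T P^-=P^+-e_{-n}$ and $\T P^+=P^-$.

\smallskip
\noindent{\sc Step III}: \emph{Correction by the invariant density.}
Put $K:=(-1)^n4s(n)/\pi^2$. Since $w^{-1}\diff w/\diff x=2\omega(x)$, the right-hand sides in the proposition are
\[
\phi_1:=\tfrac12P^+-K\omega,\qquad \phi_2:=-\tfrac12P^-+K\omega.
\]
They are integrable on $[0,1[$ by the bound following \eqref{eq:Fsplit}, and then on $I$ because $\phi_i(-x)=\overline{\phi_i(x)}$. From $\T\omega=\omega$ we get $\phi_1+\T\phi_2=\frac12e_{-n}$ and $\phi_2+\T\phi_1=0$. By \eqref{eq:period}, the function $\varphi\in L^1(\R)$ with this pair has $\langle\varphi,e_m\rangle=\delta_{m,n}$ and $\langle\J\varphi,e_m\rangle=0$ for all $m$. Theorem \ref{thm:HM} now gives $\varphi=A_n$ a.e., and by continuity the stated identities hold everywhere on $I$.
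\end{proof}

\begin{rem}
At the origin, $P_\sigma^+(0)=\osum_d c_d(n)d^{-2-\sigma}$. Hence $A_n(0)=4\pi^{-2}(1-(-1)^n)s(n)$, which agrees with the value announced in \cite[Proposition 3.3.6]{HM}.
\end{rem}

\subsection{The main term at the cusp}
We move the cusp $x=1$ to the origin by setting
\[
x(u):=\frac{1+u}{1-u},\qquad \mathcal A(u):=(-1)^nA_n(x(u))\,x'(u).
\]
Since $A_n$ is a test function, $\mathcal A\in C^\infty(\R)$. The interval $|u|<1$ corresponds to $x>0$, and there $\rho(x(u))=|u|$. For $\nu>0$, consider the entire function
\begin{equation}
\Psi_\nu(u):=\frac1u+\frac{\ee(-\nu u)-1}{2\pi\imag\nu u^2}=2\pi\imag\int_0^\nu\Big(1-\frac\xi\nu\Big)\ee(-\xi u)\,\diff\xi.
\label{eq:Psi}
\end{equation}
For real $u$, it satisfies
\begin{equation}
\Psi_\nu(u)=\nu\Psi_1(\nu u)=-\overline{\Psi_\nu(-u)},\qquad|\Psi_\nu(u)|\le\min\{\pi\nu,\,2/|u|\}.
\label{eq:Psiprop}
\end{equation}
We define the \emph{main term} and the \emph{remainder} by
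\begin{equation}
\mathcal H:=\osum_q\frac{c_q(n)}{4q^2}\,\Psi_{n/q^2},\qquad \mathcal E:=\mathcal A-\mathcal H.
\label{eq:H}
\end{equation}
The series converges locally uniformly in $\C$, so $\mathcal E\in C^\infty(\R)$. We claim that
\begin{equation}
\mathcal E(-1/w)=w^2E^+(w),\qquad \mathcal E(1/w)=-w^2\,\overline{E^-(w)},\qquad w>0.
\label{eq:E}
\end{equation}
The first identity follows from Proposition \ref{prop:series} and \eqref{eq:Fsplit}, because $w^2(G_\nu(w)-1/w)=\Psi_\nu(-1/w)$. For the second, we use $A_n(x)=x^{-2}\overline{B_n(1/x)}$ and $1/x(u)=x(-u)$ to write $\mathcal A(u)=(-1)^n\overline{B_n(x(-u))}\,x'(-u)$. We then apply the formula for $B_n$ and the symmetry in \eqref{eq:Psiprop}.

\section{The remainder}
\label{sec:remainder}

\subsection{An estimate without logarithmic loss}

\begin{prop}
\label{prop:remainder}
For each $m=0,1,2,\ldots$, we have
\[
\int_{-2}^2|\mathcal E^{(m)}(u)|\,\diff u=\Ordo(n^m).
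\]
\end{prop}

\begin{proof}
Fix a sign, and drop it from the notation. By \eqref{eq:E}, it suffices to treat $w^2E(w)$ as a function of $u=-1/w$, for $w\ge\frac12$. We have $\diff u=w^{-2}\diff w$ and $\partial_u=w^2\partial_w$. By induction, for smooth $\phi$,
\begin{equation}
\partial_u^m\big(w^2\phi(w)\big)=\sum_{l=0}^mC_{m,l}\,w^{m+l+2}\phi^{(l)}(w)
\label{eq:chain}
\end{equation}
with numerical constants $C_{m,l}$. For $w\le n$ and $l\le m$, we have $w^{m+l}\le n^{m-l}w^{2l}$. So the range $w\le n$ is settled once we show that
\begin{equation}
\int_{1/2}^nw^{2l}|E^{(l)}(w)|\,\diff w=\Ordo(n^l),\qquad l=0,1,2,\ldots.
\label{eq:goal}
\end{equation}
We divide into blocks $Q\le q<2Q$, $W\le w\le2W$, where $Q\ge1$ and $\frac12\le W\le n$ are powers of $2$. Steps I and II prove \eqref{eq:goal}, and Step III deals with $w\ge n$.

\smallskip
\noindent{\sc Step I}: \emph{The blocks with $Q^2W\ge n^{9/10}$.}
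Here $\nu/w\le n^{1/10}$ and $w+\nu\le3n$. Thus \eqref{eq:Eq} gives
\[
\int_W^{2W}w^{2l}|E_q^{(l)}(w)|\,\diff w=\Ordo\big(n^{l+\frac1{10}}\Delta_qW^{-1}\big).
\]
We multiply the right-hand side by $(q^2W)^{1/5}n^{-9/50}\ge1$ and sum. By Lemma \ref{lem:weil}, these blocks contribute
\[
\Ordo\Big(n^{l-\frac2{25}}\osum_qq^{\frac25}\Delta_q\sum_WW^{-\frac45}\Big)=\Ordo(n^l).
\]

\noindent{\sc Step II}: \emph{The blocks with $Q^2W<n^{9/10}$.}
There are $\Ordo(\log^22n)$ of these. We write $E_q=F_q-c_q(n)G_\nu/(4q^2)$ and treat the two parts separately.

First, $w^{2l}G_\nu^{(l)}(w)=\Ordo(n^l/\nu)$. This is clear for $l=0$. For $l\ge1$, \eqref{eq:gder} gives the bound $\Ordo((w+\nu)^{l-1})$, which suffices since $\nu\le n$. As $|c_q(n)|\le q$, the terms with $G_\nu$ contribute $\Ordo(n^{l-1}Q^2W)=\Ordo(n^{l-1/10})$ for each block, and $\Ordo(n^l)$ in total.

In $F_q$, we divide the sum over $r$ into ranges indexed by $R=2^jQW$. We take $0<r\le R$ for $j=0$, and $R/2<r\le R$ for $j\ge1$. A nonempty range has $R\geq1$. Put $v:=w+r/q$, so that $v\ge W$ and $qv\ge R/2$. By \eqref{eq:gder} and \eqref{eq:Fq}, the part of $\osum_{Q\le q<2Q}F_q^{(l)}$ coming from one range is a fixed linear combination of $l+1$ sums of the type in Lemma \ref{lem:orth}. Their amplitudes are
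\[
(qv)^{-2}\,v^{-l}\,(\nu/v)^i,\qquad 0\le i\le l.
\]
These decrease with $w$. They are at most $4R^{-2}W^{-2l}n^l$, because $\nu/v\le n/W$ and $n/W\ge1$. By the lemma, the contribution of the range to \eqref{eq:goal} is
\[
\Ordo\bigg(n^l\,\frac{QW}R\Big(R^{-\frac12}+\Big(\frac{R^2}{nW}\Big)^{\frac14}\Big)\bigg)
=\Ordo\bigg(n^l\,2^{-j/2}\Big((QW)^{-\frac12}+\Big(\frac{Q^2W}n\Big)^{\frac14}\Big)\bigg).
\]
The sum over $j$ is $\Ordo\big(n^l((QW)^{-1/2}+n^{-1/40})\big)$. The first term is summable over all dyadic $Q$ and $W$, and the second outweighs the number of blocks. This proves \eqref{eq:goal}.

\smallskip
\noindent{\sc Step III}: \emph{The range $w\ge n$.}
We use an Euler-Maclaurin expansion. Put $D_{q,0}:=D_q$, let $\lambda_{q,j}$ be the mean of $D_{q,j}$ over $[0,4]$, and put $D_{q,j+1}(t):=\int_0^t(D_{q,j}-\lambda_{q,j})$. These functions are $4$-periodic, and they and their means are $\Ordo(q^2\Delta_q)$. Integrating by parts $m$ times in \eqref{eq:split}, we find that
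\[
q^2E_q(w)=\sum_{j=0}^{m-1}(-1)^j\lambda_{q,j}\,g_\nu^{(j)}(w)-(-1)^m\int_0^{+\infty}D_{q,m}(t)\,g_\nu^{(m+1)}(w+t)\,\diff t.
\]
Since $\nu\le n\le w$, the $l$-th derivative of the integral is $\Ordo(q^2\Delta_q\,w^{-m-l-2})$. By \eqref{eq:chain}, it contributes $\Ordo(\Delta_q)$ to $\partial_u^m(w^2E_q)$. As for the other terms,
\[
w^2g_\nu^{(j)}(w)=(-u)^j\,p_j(-\nu u)\,\ee(-\nu u)
\]
is entire in $u$ and is $\Ordo(1)$ on the complex disk $|u|\le2/n$. By Cauchy's estimate, its $m$-th derivative is $\Ordo(n^m)$ for $|u|\le1/n$. We now sum over $q$ and use Lemma \ref{lem:weil}. This gives $\partial_u^m(w^2E)=\Ordo(n^{m+\frac12})$ on a $u$-interval of length $1/n$, which is more than enough.
\end{proof}

\section{The size of the biorthogonal functions}
\label{sec:point}

\subsection{Asymptotics in the mean}
\label{ss:L1}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
By the symmetries of $A_n$, it is enough to prove \eqref{eq:L1} for $n>0$ and on $x>0$. The function $\Psi_1(u)-u^{-1}1_{\{|u|>1\}}$ is integrable on $\R$. By scaling,
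\[
\big\|\Psi_{n/(dk)^2}(u)-u^{-1}1_{\{|u|>d^2/n\}}\big\|_{L^1(\R)}=\Ordo(1+\log k).
\]
We insert this in \eqref{eq:H}, using \eqref{eq:ram}, and obtain
\[
\int_{-1}^1\Big|\mathcal H(u)-\frac2{\pi^2}\,\frac{s(n,|u|)}u\Big|\,\diff u=\Ordo(s(n)).
\]
By Proposition \ref{prop:remainder} with $m=0$, the same holds with $\mathcal A$ in place of $\mathcal H$. Since $\diff u/u=2\,\diff x/(x^2-1)$, this is \eqref{eq:L1}.

The first line of \eqref{eq:norm} follows, because $\int_{\{\rho(x)>t\}}|x^2-1|^{-1}\diff x=2\log^+(1/t)$. For the second, note that $0\le\log n-\log^+(n/d^2)\le2\log d$. Writing $\log d=\sum_{p^j\mid d}\log p$, with $p$ prime, we get
\[
\osum_{d\mid n}\frac{\log d}d\le s(n)\sum_{p\mid n}\frac{\log p}{p-1}=\Ordo(s(n)\log\log n).
\]
In the last step, the primes $p\le\log n$ are covered by Mertens' estimate, and the others contribute at most $2$ to the sum over $p$.

Finally, $s(n)\ge1$, with equality for powers of $2$. Gronwall's theorem \cite{Gro} says that $\sigma_{-1}(n):=\sum_{d\mid n}1/d$ has $\limsup\sigma_{-1}(n)/\log\log n=\e^{\gamma_0}$. We have $\sigma_{-1}(n)\le2s(n)$, and $\sigma_{-1}(2^jn)\ge(2-2^{-j})s(n)$ for every $j\geq0$. Hence $\limsup s(n)/\log\log n=\e^{\gamma_0}/2$, and \eqref{eq:extreme} follows.
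\end{proof}

\subsection{Pointwise bounds}
\label{ss:point}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Since $\rho(-x)=\rho(1/x)=\rho(x)$, the first assertion reduces to
\[
w^{-1}\mathcal A(\pm1/w)=\Ordo(\log(1+X)),\qquad\text{where } n>0,\ w\ge1,\ X:=n/w.
\]
For the main term, \eqref{eq:Psiprop} gives
\[
w^{-1}|\mathcal H(\pm1/w)|\le\sum_{q\geq1}\frac1q\min\Big\{\frac X{q^2},1\Big\}=\Ordo(\log(1+X)).
\]
By \eqref{eq:E}, it remains to bound $wE^\pm(w)$. Estimating \eqref{eq:Fq} and $G_\nu$ trivially, we have $w|E_q^\pm(w)|\le2/q$. So the terms with $q^2\le X$ contribute $\Ordo(\log(1+X))$. For $q^2>X$ we have $\nu<w$, and by \eqref{eq:Eq} these terms contribute $\Ordo\big(w^{-1}\osum_{q^2>X}\Delta_q\big)$. If $X\ge1$, Lemma \ref{lem:weil} with $\epsilon=\frac15$ shows that this is $\Ordo(w^{-1}X^{-1/5}n^{1/5})=\Ordo(1)$. If $X<1$, it is $\Ordo(n/w)=\Ordo(X)$. Both bounds are as required.

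Letting $w\to+\infty$ in \eqref{eq:E} and \eqref{eq:Eq}, we get $\mathcal E(0)=\Ordo(n^\epsilon)$. Since $\Psi_\nu(0)=\pi\imag\nu$, \eqref{eq:ram} gives $\mathcal H(0)=24\,\imag\,\pi^{-3}n\osum_{d\mid n}d^{-3}$. The formula for $A_n(1)=\frac12(-1)^n\mathcal A(0)$ follows.
\end{proof}

\subsection{The interpolation problem}
\label{ss:KG}
We have $U[\varphi](\pi m,0)=\langle\varphi,e_m\rangle$ and $U[\varphi](0,\pi n)=\langle\J\varphi,e_{-n}\rangle$. So the formal solution of \eqref{eq:interp} is
\[
\varphi_0:=\alpha_0A_0+\sum_{n\in\Z_{\ne0}}\big(\alpha_nA_n+\beta_nB_{-n}\big).
\]

\begin{proof}[Proof of Theorem \ref{thm:weights}]
By Theorem \ref{thm:L1} and the trivial bound $\|A_n\|_{L^1}\ge1$, we have $\|A_n\|_{L^1}\asymp s(n)\log(2+|n|)$. If this is $\Ordo(\kappa_n)$, the series for $\varphi_0$ converges in $L^1(\R)$ and solves the problem. Conversely, suppose that the problem is always solvable. By uniqueness, the solution map from the weighted $\ell^1$ space to $L^1(\R)$ is linear and has closed graph. It is therefore bounded. Applying it to the unit vectors gives $\|A_n\|_{L^1}=\Ordo(\kappa_n)$.
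\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
The operator $\J$ changes the sign of the first term on the right-hand side of \eqref{eq:L1}. Hence the series for $\varphi_0$ converges absolutely a.e., and
\begin{equation}
\varphi_0(x)-\frac4{\pi^2}\,\frac{\Lambda(\rho(x))}{x^2-1}\in L^1(\R).
\label{eq:phi0}
\end{equation}
The sum of the moduli of its terms is bounded by a multiple of $|x^2-1|^{-1}$ plus an integrable function, so $\T$ may be applied term by term. With $\beta_0:=\alpha_0$, the pair of $\varphi_0$ therefore satisfies
\begin{equation}
\phi_1+\T\phi_2=\frac12\sum_{m\in\Z}\alpha_me_{-m},\qquad \phi_2+\T\phi_1=\frac12\sum_{m\in\Z}\beta_me_m.
\label{eq:system}
\end{equation}
For functions in $L^1(\R)$, the system \eqref{eq:system} is equivalent to \eqref{eq:interp}, by \eqref{eq:period}. By \eqref{eq:phi0}, the integral condition in the theorem says exactly that $\varphi_0\in L^1(\R)$. So the condition is sufficient.

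Conversely, let $\varphi\in L^1(\R)$ be a solution. The function $\Lambda$ is bounded, and $\Lambda(t)\to0$ as $t\to0^+$ by dominated convergence. Hence Lemma \ref{lem:uniq} applies to the pair of $\varphi-\varphi_0$, and $\varphi_0=\varphi\in L^1(\R)$.
\end{proof}

\section{Functions of prescribed growth}
\label{sec:growth}

\subsection{Doubling majorants: the upper bound}
\label{ss:upper}
The class $\mathscr B_V$ is invariant under complex conjugation and under composition with $\tau\mapsto-1/\tau$. So the two suprema in Theorem \ref{thm:main} have a common value $S_n=S_{-n}$, and we may assume that $n>0$. By the doubling property,
\begin{equation}
V^*(\nu):=\int_1^{2+\nu}V(t)\,\frac{\diff t}t\asymp1+\sum_{1\le2^j\le\nu}V(2^j)\asymp1+\sum_{1\le2^j\le\nu/4}V(2^j).
\label{eq:Vstar}
\end{equation}
We must show that $S_n\asymp\Omega_n$, where $\Omega_n:=\osum_{d\mid n}d^{-1}V^*(n/d^2)$. Fix $m$ as in Lemma \ref{lem:pair}. The map $u\mapsto x(u)$ is an automorphism of $\Hyp$ which preserves $(1+|u|^2)/\im u$, so it changes $\M$ by at most a factor $2$.

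\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Choose a real $\chi\in C_c^\infty(]-2,2[)$ with $\chi(u)+\chi(1/u)=1$ for $u\ne0$. Since $x(1/u)=-x(u)$ and $A_n(-x)=\overline{A_n(x)}$, we have
\[
(-1)^na_n(f)=\langle\chi\mathcal A,f\circ x\rangle+\overline{\langle\chi\mathcal A,f^*\circ x\rangle},\qquad f^*(\tau):=\overline{f(-\bar\tau)}.
\]
If $f\in\mathscr B_V$, then $f\circ x$ and $f^*\circ x$ lie in $C_V\mathscr B_V$. It is thus enough to bound $\langle\chi\mathcal A,f\rangle$ for $f\in\mathscr B_V$.

Proposition \ref{prop:remainder} and Lemma \ref{lem:pair}, with $X=n$, give $\langle\chi\mathcal E,f\rangle=\Ordo(V(n))=\Ordo(\Omega_n)$.

If $\nu\le1$, each derivative of $\Psi_\nu$ is $\Ordo(1)$ by \eqref{eq:Psi}, and the lemma gives $\langle\chi\Psi_\nu,f\rangle=\Ordo(1)$. If $\nu>1$, we write $\Psi_\nu(u)-\Psi_{\nu/2}(u)=\nu\,\Theta(\nu u)$, where $\Theta:=\Psi_1-\Psi_{1/2}$. The terms $1/u$ cancel in $\Theta$, so $\Theta$ and each of its derivatives are $\Ordo((1+u^2)^{-1})$. The lemma with $X=\nu$ gives $\langle\chi(\Psi_\nu-\Psi_{\nu/2}),f\rangle=\Ordo(V(\nu))$. By telescoping and \eqref{eq:Vstar},
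\[
\langle\chi\Psi_\nu,f\rangle=\Ordo(V^*(\nu)),\qquad\nu>0.
\]
Since $V^*$ is increasing, \eqref{eq:H} and \eqref{eq:ramabs} now yield $\langle\chi\mathcal H,f\rangle=\Ordo(\Omega_n)$.
\end{proof}

\subsection{Doubling majorants: the lower bound}
\label{ss:lower}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
By the doubling property, $V(n)\,\e^{\imag\pi n\tau}=\Ordo(V(\M(\tau)))$. Also $S_n\ge\|A_n\|_{L^1}\geq1$. Together with Theorem \ref{thm:L1}, these two facts show that
\begin{equation}
V(n)+s(n)=\Ordo(S_n).
\label{eq:easy}
\end{equation}
Fix $\psi\in C_c^\infty(]1,2[)$ with $\psi\ge0$ and $\int\psi=1$. For $\im\tau\geq0$, put
\[
\Phi(\tau):=\im\int_1^2\psi(\xi)\,\ee(\xi\tau)\,\diff\xi,\qquad f_0(\tau):=\sum_{1\le2^j\le n}V(2^j)\,\Phi(2^j\tau).
\]
Then $\Phi$ is harmonic, and $\Phi(\tau)=\Ordo(\min\{|\tau|,|\tau|^{-m}\})$. Summing geometric series, we find that $f_0=\Ordo(V(n))$ everywhere, and that
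\[
f_0(\tau)=\Ordo(V(1/|\tau|))\quad\text{if }0<|\tau|\le1,\qquad f_0(\tau)=\Ordo(|\tau|^{-m})\quad\text{if }|\tau|\ge1.
\]
Define $f\in L^\infty(\R)$ by $f(x(u)):=f_0(u)$ for $-1<u<1$, and $f:=0$ on $\R_{<0}$. The Poisson extension of $f\circ x$ differs from $f_0$ by $\Ordo(1)$. Since $\M(\tau)\ge1/|\tau|$, it follows that $f$ belongs to a fixed multiple of $\mathscr B_V$.

By \eqref{eq:Psiprop} and \eqref{eq:ramabs}, $\mathcal H(u)=\Ordo(s(n)/|u|)$. Using also Proposition \ref{prop:remainder} for $\mathcal E$ itself, we get
\begin{equation}
(-1)^na_n(f)=\int_{-1}^1\mathcal Af_0\,\diff u=\int_\R\mathcal Hf_0\,\diff u+\Ordo(V(n)+s(n)).
\label{eq:test}
\end{equation}
By \eqref{eq:Psi} and Fourier inversion,
\[
Z(\nu):=\int_\R\Psi_\nu f_0\,\diff u=\pi\sum_{1\le2^j\le n}V(2^j)\int_1^2\psi(\xi)\Big(1-\frac{2^j\xi}\nu\Big)_+\diff\xi.
\]
This function is nonnegative and nondecreasing. By \eqref{eq:Vstar}, $V^*(\nu)=\Ordo(1+Z(\nu))$ for $\nu\le n$. The term $k=1$ dominates in \eqref{eq:ram}, and we obtain
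\[
\int_\R\mathcal Hf_0\,\diff u=\frac14\osum_{d\mid n}\frac1d\osum_k\frac{\mu(k)}{k^2}\,Z\Big(\frac n{d^2k^2}\Big)
\ge\frac14\Big(2-\frac{\pi^2}8\Big)\osum_{d\mid n}\frac1d\,Z\Big(\frac n{d^2}\Big).
\]
Combined with \eqref{eq:test} and \eqref{eq:easy}, this gives $\Omega_n=\Ordo(S_n+V(n)+s(n))=\Ordo(S_n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
For $V(t)=t^k$ we have $V^*(\nu)\asymp1+\nu^k$, so $\Omega_n\asymp s(n)+n^k\asymp n^k$. The function $\sum_{j\ge0}2^{jk}\exp(\imag\pi2^j\tau)$ is $\Ordo((\im\tau)^{-k})$, and it has $a_n=n^k$ whenever $n$ is a power of $2$.
\end{proof}

\subsection{Exponential growth}
\label{ss:exp}
We write $\tau=t+\imag y$, and start from the following consequence of \cite[Proposition 8.7.1 and Remark 8.4.2]{HM}. For $f$ as in Theorem \ref{thm:exp}, there is a $2$-periodic harmonic function $h$ on $\Hyp$ which equals $f$ on the semicircle $|\tau|=1$ and satisfies
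\begin{equation}
h(\tau)=\Ordo\big((1+1/y)\,\e^{\beta\pi/y}\big).
\label{eq:h}
\end{equation}

\begin{rem}
The construction of $h$ uses a result on the Dirichlet problem whose proof is postponed in \cite{HM}. For \eqref{eq:h}, one needs only that continuous data $\varphi(t)=\Ordo((1+|t|)^\beta)$ on $\R$ have a harmonic extension to $\Hyp$ which is $\Ordo((1+|\zeta|)^\beta\log(2+|\zeta|))$. Nevanlinna's classical modified Poisson integral provides one:
\[
\frac1\pi\int_\R\im\Big(\frac1{t-\zeta}-1_{\{|t|>1\}}\sum_{j=0}^{k-1}\frac{\zeta^j}{t^{j+1}}\Big)\varphi(t)\,\diff t,\qquad k:=\lfloor\beta\rfloor+1.
\]
To check the bound, put $X:=2(1+|\zeta|)$. For $|t|>X$ the kernel is $\Ordo(X^k|t|^{-k-1})$, and this part contributes $\Ordo(X^\beta)$. For $|t|\le X$, the Poisson kernel contributes $\Ordo(X^\beta)$, and each subtracted term contributes $\Ordo(X^\beta\log X)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
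Since $h$ is periodic and bounded for $y\ge1$, it has an expansion
\[
h(\tau)=a_0+\sum_{n=1}^{+\infty}\big(a_n\e^{\imag\pi n\tau}+b_n\e^{-\imag\pi n\bar\tau}\big).
\]
As in \cite{HM}, replacing $\bar\tau$ by $1/\tau$ gives a holomorphic function that agrees with $f$ on the semicircle, and hence on $\Hyp$. This is the desired expansion of $f$. It also shows that
\[
h(\tau)=f(\tau)+f(1/\bar\tau)-h(1/\bar\tau).
\]
We insert \eqref{eq:h} on the right-hand side. For $|t|\le1$ and $0<y\le1$, we have $\M(\tau)=\M(1/\bar\tau)\le1+1/y$ and $1/\im(1/\bar\tau)\le1+t^2/y$. Therefore
\[
h(t+\imag y)=\Ordo\big(\e^{\beta\pi/y}+y^{-1}\e^{\beta\pi t^2/y}\big).
\]
Since $t^2\le|t|$ on $[-1,1]$,
\begin{equation}
\int_{-1}^1\e^{\beta\pi t^2/y}\,\diff t=\Ordo\big(y\,\e^{\beta\pi/y}\big).
\label{eq:gauss}
\end{equation}
It follows that
\[
|a_n|,|b_n|\le\frac{\e^{\pi ny}}2\int_{-1}^1|h(t+\imag y)|\,\diff t=\Ordo\big(\e^{\pi ny+\beta\pi/y}\big).
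\]
For $n\geq\beta$, the choice $y=\sqrt{\beta/n}$ gives the claimed bound.

To see that the bound is sharp, consider
\[
f(\tau):=\sum_{j\ge0}\exp\big(2\pi\sqrt\beta\,2^j\big)\exp\big(\imag\pi4^j\tau\big).
\]
The $j$-th term has modulus $\exp(\beta\pi/y-\pi y(2^j-\sqrt\beta/y)^2)$. For all but at most three values of $j$, we have $y(2^j-\sqrt\beta/y)^2\ge2^{j-1}\sqrt\beta$. So $f=\Ordo(\e^{\beta\pi/y})$, and in this expansion $a_n=\exp(2\pi\sqrt{\beta n})$ whenever $n$ is a power of $4$.

Let $a_n',b_n'=\Ordo(\exp(2\pi\sqrt{\beta n}))$ be the coefficients of any other expansion of $f$. We apply \cite[Theorem 3.7.3]{HM} to the difference, with $k=\lfloor\beta\rfloor+1$. That theorem says that if a hyperbolic Fourier series with subexponential coefficients $\tilde a_n,\tilde b_n$ represents $0$, and $\tilde a_n=\ordo(n^{-3/4}\exp(2\pi\sqrt{kn}))$, then $\sum_{n>0}\tilde a_n\e^{\imag\pi n\tau}$ is a polynomial of degree less than $k$ in the modular function $\lambda(\tau)$. Thus
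\[
\sum_{n>0}(a_n-a_n')\,\e^{\imag\pi n\tau}=P(\lambda(\tau)),\qquad\deg P\le\beta.
\]
It is classical that $\lambda(\tau)=\Ordo(\e^{\pi/y})$ on $\Hyp$ and that $\lambda(\tau)=1-\lambda(-1/\tau)$. Hence $P(\lambda(\tau))=\Ordo(\e^{\beta\pi t^2/y})$ for $|t|\le1$ and $0<y\le1$. By \eqref{eq:gauss} with $y=\sqrt{\beta/n}$, we get $a_n-a_n'=\Ordo(n^{-1/2}\exp(2\pi\sqrt{\beta n}))$. So $a_n'$ is not $\ordo(\exp(2\pi\sqrt{\beta n}))$ either.
\end{proof}

\end{document}
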